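# A short proof of the convergence criteria for the Brownian web

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Fontes, Isopi, Newman and Ravishankar on convergence to the Brownian web. One argument covers both noncrossing and crossing paths. It uses no counting characterization of the web, no correlation inequality, no dual web and no estimate of a coalescence time. These are replaced by a deterministic lemma, whose hypothesis is built from closed events and so passes directly to weak limits.

## 1. The theorem

We work in the space of [FINR]. A *path* $\pi$ consists of a starting time $\sigma_\pi\in[-\infty,\infty]$ and a continuous function $\pi:\mathbb R\to[-\infty,\infty]$ that is constant before $\sigma_\pi$. (This is the extension called $\hat f$ in [FINR].) The space $\Pi$ of paths has the metric
$$d(\pi,\pi')=|\tanh\sigma_\pi-\tanh\sigma_{\pi'}|\ \vee\ \sup_t\frac{|\tanh\pi(t)-\tanh\pi'(t)|}{1+|t|}.$$
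Thus $\pi_n\to\pi$ means that $\sigma_{\pi_n}\to\sigma_\pi$ and $\tanh\pi_n\to\tanh\pi$ locally uniformly. Let $\mathcal H$ be the space of nonempty compact subsets of $\Pi$, with the Hausdorff metric. Both spaces are Polish.

A set of paths is *noncrossing* if no two members satisfy $\pi(s)<\pi'(s)$ and $\pi(t)>\pi'(t)$ at times $s,t\ge\sigma_\pi\vee\sigma_{\pi'}$. It is *coalescing* if two members that agree at such a time agree at all later times. Coalescing sets are noncrossing.

Fix a countable dense set $\mathcal D\subset\mathbb R^2$ of space-time points. Let $B=(B^y)_{y\in\mathcal D}$ be coalescing standard Brownian motions, with $B^y$ starting at $y$. The *skeleton* is $S=\{B^y:y\in\mathcal D\}$, and the *Brownian web* is its closure $\mathcal W$. We prove below that $\mathcal W$ is compact.

Let $\mathcal X_n$ be random elements of $\mathcal H$. For times $s<t$, which we suppress in the notation, and a compact interval $I$, put
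$$N_n(I)=\{\pi(t):\pi\in\mathcal X_n,\ \sigma_\pi\le s,\ \pi(s)\in I\}\cap\mathbb R .$$
Let $l$ and $r$ be the infimum and supremum of $\{x\in I:N_n(\{x\})\ne\emptyset\}$. Put $N_n^\partial(I)=N_n(\{l\})\cup N_n(\{r\})$, understood to be empty if $N_n(I)$ is empty. The hypotheses are as follows.

- **(I1)** There are random paths $\theta_n^y\in\mathcal X_n$ such that $\theta_n=(\theta_n^y)_{y\in\mathcal D}$ converges in distribution to $B$ in the product space $\Pi^{\mathcal D}$.
- **(B1)** For all $s<t$: $\ \limsup_n\sup_a\mathbb P\big(|N_n([a,a+h])|\ge2\big)=o(1)$ as $h\downarrow0$.
- **(B2)** For all $s<t$: $\ \limsup_n\sup_a\mathbb P\big(|N_n([a,a+h])|\ge3\big)=o(h)$.
- **(B2′)** For all $s<t$: $\ \limsup_n\sup_a\mathbb P\big(N_n([a,a+h])\ne N_n^\partial([a,a+h])\big)=o(h)$.

**Theorem.** *Assume (I1) and one of the following.*

*(a) Each $\mathcal X_n$ is almost surely noncrossing, and (B2) holds.*

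*(b) The sequence $(\mathcal X_n)$ is tight, and (B1) and (B2′) hold.*

*Then $\mathcal X_n$ converges in distribution to $\mathcal W$.*

Part (a) contains Theorem 2.2 of [FINR], and part (b) contains their Theorem 5.1. Their hypotheses are slightly stronger. They require uniformity in $s$, also in $t-s>\beta$ for each $\beta>0$ in (b), and they assume (B1) in (a).

## 2. Previous work and what is new

The web was constructed by Arratia [A] and by Tóth and Werner [TW]. The theorem is due to [FINR]. It is already known that (B1) can be omitted in (a); see [SSS, Section 6] and [CLPZ].

The proof in [FINR] has five stages:

1. finiteness of the web's counting variables $\eta$, taken from [TW] and the FKG inequality (Propositions 4.1–4.3);
2. a characterization of the web by stochastic domination of $\eta$ (Theorem 4.2);
3. a second characterization by conditions (B1″) and (B2″) on the limit (Lemma 5.1);
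4. the transfer of the hypotheses to the limit, through a further condition (B2‴) and several auxiliary events (Lemma 5.2 and the proof of Theorem 5.1);
5. tightness (Appendix B).

The survey [SSS, Theorem 6.2] follows the same route, and I know of no other proof of this theorem. The density criterion of [NRS] and the wedge criteria of [SSS, Theorem 6.6] and [CSST2] have different hypotheses. The approaches of [BGS], [CH] and [FS] use different state spaces.

**What is new is the removal of stages 1–4.** We never count paths in the limit, and we never transfer (B1), (B2) or (B2′) to it. We apply them once, before taking the limit, to show that finitely many of the $\theta_n^y$ *catch* $\mathcal X_n$ (Lemma 2). Catching is a closed condition, and it identifies the limit for a deterministic reason (Lemma 1).

The only properties of $B$ that we use are that $S$ is coalescing and that each $B^y$ separately is a Brownian motion. The theorem therefore also holds, with the corresponding $\mathcal W$, for coalescing Brownian motions that are arbitrarily dependent before they meet.

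Two ideas are retained from [FINR]: a union bound over a spatial grid, and the use of slowly moving paths as barriers for tightness. The claim inside Lemma 1 is modelled on the fact that web paths immediately join skeleton paths [TW, Proposition 2.2]. No result from these papers is assumed. Our tools are the theorems of Prokhorov and Arzelà–Ascoli, the portmanteau theorem, and the Gaussian tail of the Brownian maximum.

Sections 3–6 prove the theorem. Section 7 deduces the invariance principle for coalescing random walks.

## 3. A deterministic lemma

**Definition.** Let $s<t$ and $0<\varepsilon<1$. A finite family $\Gamma$ of paths *catches* a set $K$ of paths *at* $(s,t,\varepsilon)$ if, for every $\pi\in K$ with
$$\sigma_\pi<s,\qquad|\pi(s)|<1/\varepsilon,\qquad|\pi(t)|<\infty,\tag{1}$$
there is $\gamma\in\Gamma$ with
$$|\gamma(s)-\pi(s)|\le\varepsilon,\qquad\gamma(t)=\pi(t).\tag{2}$$

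*This is a closed condition on $(K,\Gamma)\in\mathcal H\times\Pi^m$.* Indeed, suppose $(K_n,\Gamma_n)\to(K,\Gamma)$ and $\Gamma_n$ catches $K_n$. A path $\pi\in K$ satisfying (1) is a limit of paths $\pi_n\in K_n$, and these eventually satisfy (1). One of the $m$ indices then gives (2) for infinitely many $n$, and (2) passes to the limit.

Call a path *trivial* if it is identically $+\infty$, is identically $-\infty$, or has starting time $+\infty$.

**Lemma 1.** *Let $S$ be a coalescing set of real-valued paths whose closure $\mathcal W$ is compact and contains all trivial paths. Let $S\subset X\subset\Pi$. Suppose that, at every rational $(s,t,\varepsilon)$, the set $X$ is caught by finitely many paths of $S$ with starting times in $(s-\varepsilon,s)$. Then $X\subset\mathcal W$.*

*Proof.* Let $\pi\in X$ be nontrivial. Let $(u,v)$ be a component of the nonempty open set $\{r>\sigma_\pi:|\pi(r)|<\infty\}$.

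**Claim.** *For each rational $t\in(u,v)$ there is $\gamma_t\in S$, with starting time in $(u,t)$, that equals $\pi$ on $[t,v)$.*

Choose rational $s$ and $\varepsilon$ with $u<s-\varepsilon<s<t$ and $|\pi(s)|+\varepsilon<1/\varepsilon$. Let $\Gamma\subset S$ be the family that catches $X$ at $(s,t,\varepsilon)$.

Take a rational $r\in(t,v)$. The hypothesis at $(s,r,\varepsilon)$ gives $\beta\in S$ with
$$\sigma_\beta<s,\qquad|\beta(s)|<1/\varepsilon,\qquad\beta(r)=\pi(r).$$
Since $\beta$ itself belongs to $X$ and satisfies (1), it meets a member of $\Gamma$ at time $t$. By coalescence it still agrees with that member at time $r$. Hence
$$\pi(r)\in\{\gamma(r):\gamma\in\Gamma\}.\tag{3}$$
As $\Gamma$ is finite, (3) extends by continuity to all $r\in[t,v)$.

A continuous path that stays on finitely many coalescing paths cannot switch between them. To see this, choose $\gamma_t\in\Gamma$ with $\gamma_t(t)=\pi(t)$. Suppose the two differ somewhere in $[t,v)$, and let $r$ be the infimum of such times, so that $\gamma_t(r)=\pi(r)$. The members of $\Gamma$ that equal $\pi(r)$ at time $r$ coincide with $\gamma_t$ from then on. The other members avoid $\pi$ for a short time after $r$. By (3), $\pi=\gamma_t$ for a short time after $r$, a contradiction. This proves the claim.

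Next, $v=\infty$. Otherwise $\pi(v)=\gamma_t(v)$ would be finite, contrary to the definition of $v$.

Also $u=\sigma_\pi$. Otherwise $\pi(u)$ is infinite, say $+\infty$. The path identically $+\infty$ with starting time $-\infty$ is a limit of paths of $S$. So some $\beta\in S$ has $\sigma_\beta<u$ and $\beta(u+1)>\pi(u+1)$. For rational $t>u$ close to $u$ we have $\beta(t)<\pi(t)$. Then $\beta$ crosses $\gamma_t$, which is impossible.

Finally let $t\downarrow\sigma_\pi$. The paths $\gamma_t$ have a subsequential limit in the compact set $\mathcal W$. This limit starts at time $\sigma_\pi$ and agrees with $\pi$ afterwards, so it is $\pi$. ∎

## 4. Finitely many paths catch $\mathcal X_n$

**Lemma 2.** *Assume the hypotheses of the theorem, and fix $(s,t,\varepsilon)$. There is a finite set $F\subset\mathcal D$, with time coordinates in $(s-\varepsilon,s)$, such that for all large $n$*
$$\mathbb P\big((\theta_n^y)_{y\in F}\text{ catches }\mathcal X_n\text{ at }(s,t,\varepsilon)\big)\ge1-\varepsilon .$$

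*Proof.* **The grid.** Let $0<h'\le h<\varepsilon/2$, and put $a_i=ih$ and $I_i=[a_i,a_{i+1}]$. The index $i$ ranges over the $O(1/h)$ integers with $|a_i|\le1/\varepsilon+1$. By a union bound, we can fix $h$ and $h'$ so that, for large $n$, with probability at least $1-\varepsilon/2$ the following holds for all $i$:
$$\text{in case (a),}\qquad |N_n([a_{i-1},a_{i+2}])|\le2;\tag{4a}$$
$$\text{in case (b),}\qquad N_n(I_i)=N_n^\partial(I_i)\quad\text{and}\quad|N_n([a_i-h',a_i+h'])|\le1.\tag{4b}$$
In case (a), choose $h$ by (B2) and put $h'=h$. In case (b), first choose $h$ by (B2′) and then $h'$ by (B1).

**The catching paths.** For each $i$ choose $y_i^\pm\in\mathcal D$ close to $(a_i\pm h'/2,\,s)$, with time coordinate in $(s-\varepsilon,s)$. These points form $F$. Write $\lambda_i=\theta_n^{y_i^-}$ and $\rho_i=\theta_n^{y_i^+}$. Consider the event that all these paths start before $s$, are finite at time $t$, and satisfy
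$$a_i-h'<\lambda_i(s)<a_i<\rho_i(s)<a_i+h'.\tag{5}$$
This is an open condition on $\theta_n$. If the points are chosen close enough, $B$ satisfies it with probability greater than $1-\varepsilon/2$. By (I1), so does $\theta_n$ for large $n$.

**Verification.** Suppose both events occur, and let $\pi\in\mathcal X_n$ satisfy (1). Choose $i$ with $\pi(s)\in I_i$. At time $s$, the paths $\lambda_i,\rho_i,\lambda_{i+1},\rho_{i+1}$ are within $2h<\varepsilon$ of $\pi$. It remains to show that one of them meets $\pi$ at time $t$.

In case (a), we have $\lambda_i(s)<\pi(s)<\rho_{i+1}(s)$, so noncrossing gives
$$\lambda_i(t)\le\pi(t)\le\rho_{i+1}(t).$$
By (4a), these inequalities cannot both be strict.

In case (b), (5) shows that the points $l,r$ defining $N_n^\partial(I_i)$ lie within $h'$ of $a_i$ and $a_{i+1}$ respectively. The second part of (4b) then gives $N_n(\{l\})\subset\{\rho_i(t)\}$ and $N_n(\{r\})\subset\{\lambda_{i+1}(t)\}$. By the first part, $\pi(t)$ equals $\rho_i(t)$ or $\lambda_{i+1}(t)$. ∎

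## 5. Compactness

**Lemma 3.** *Almost surely, $\mathcal W$ is compact and contains all trivial paths. If the $\mathcal X_n$ are noncrossing and satisfy (I1), then $(\mathcal X_n)$ is tight.*

*Proof.* Let $q=(a,b,T)$ range over rational triples with $a<b$ and $T>0$. Call $\pi$ *$(q,\delta)$-fast* if $\pi(s)<a$ and $\pi(t)>b$ for some $s,t\in[-T,T]$ with $|s-t|<\delta$. Since $\pi$ is constant before $\sigma_\pi$, we may take $s,t\ge\sigma_\pi$. By Arzelà–Ascoli, applied to the functions $\tanh\pi$:

> (AA) A set of paths is relatively compact if and only if, for every $q$, there is $\delta>0$ such that the set has no $(q,\delta)$-fast path.

Fix $q$ and $\delta$. For each integer $k$ with $|k|\le T/\delta+1$, choose $y_k\in\mathcal D$ with position in the middle third of $(a,b)$ and time in $((k-1)\delta,k\delta)$. Let $G\subset\Pi^{\mathcal D}$ be the open event that, for each $k$, the path indexed by $y_k$ starts before $k\delta$ and stays in $(a,b)$ during $[k\delta,(k+2)\delta]$. On $G$, any $(q,\delta)$-fast path crosses one of these paths. Moreover, for a standard Brownian motion $w$,
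$$\mathbb P(B\notin G)\le p(\delta):=\Big(\frac{2T}\delta+3\Big)\,\mathbb P\Big(\max_{r\le3\delta}|w(r)|\ge\frac{b-a}3\Big)\longrightarrow0\qquad(\delta\downarrow0).$$
Since $S$ is noncrossing, (AA) shows that $\mathcal W$ is almost surely compact. It is a random element of $\mathcal H$, being the limit of the finite subsets of $S$ given by an enumeration of $\mathcal D$.

Let $p_n(q,\delta)$ be the probability that $\mathcal X_n$ has a $(q,\delta)$-fast path. Noncrossing and (I1) give $\limsup_np_n(q,\delta)\le p(\delta)$. For fixed $n$, compactness of $\mathcal X_n$ gives $p_n(q,\delta)\downarrow0$ as $\delta\downarrow0$. Hence $\sup_np_n(q,\delta)\to0$.

Given $\varepsilon>0$, choose numbers $\delta_q$ with $\sum_q\sup_np_n(q,\delta_q)<\varepsilon$. By (AA), the paths that are not $(q,\delta_q)$-fast for any $q$ form a set with compact closure $C$. We have $\mathbb P(\mathcal X_n\subset C)>1-\varepsilon$ for all $n$. The nonempty compact subsets of $C$ form a compact subset of $\mathcal H$, which proves tightness.

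Finally, consider a trivial path with constant value $x$ and starting time $\sigma>-\infty$. It is the limit in probability of $B^y$ as $y\to(x,\sigma)$ in $\mathcal D$, so it lies in $\mathcal W$ almost surely. Countably many such paths are dense among all trivial paths, and $\mathcal W$ is closed. ∎

## 6. Proof of the theorem

The sequence $(\mathcal X_n)$ is tight, by Lemma 3 in case (a) and by assumption in case (b). So $(\mathcal X_n,\theta_n)$ is tight in $\mathcal H\times\Pi^{\mathcal D}$. Let $(\mathcal X,B)$ be a subsequential limit in distribution, and form $S$ and $\mathcal W$ from this $B$. It suffices to show that $\mathcal X=\mathcal W$ almost surely.

The relations $\theta_n^y\in\mathcal X_n$ are closed. Therefore $S\subset\mathcal X$, and so $\mathcal W\subset\mathcal X$, almost surely.

Catching is also closed. By Lemma 2 and the portmanteau theorem, the event
$$E(s,t,\varepsilon)=\{\text{finitely many paths of }S\text{ starting in }(s-\varepsilon,s)\text{ catch }\mathcal X\text{ at }(s,t,\varepsilon)\}$$
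has probability at least $1-\varepsilon$. It contains $E(s,t,\varepsilon')$ for every $\varepsilon'<\varepsilon$, so it has probability one. Thus, almost surely, it occurs for all rational $(s,t,\varepsilon)$. Lemmas 3 and 1 now give $\mathcal X\subset\mathcal W$. ∎

## 7. Application: coalescing random walks

For completeness we deduce Theorem 6.1 of [FINR]. Nothing in this section is new. The check of (I1) is classical, and the check of (B2) follows [CSST1].

In discrete time, put a *mark* at each $(i,j)\in\mathbb Z^2$ with $i+j$ even. In continuous time, put marks at the points of independent rate-one Poisson processes on the lines $\{i\}\times\mathbb R$. Give the marks independent fair signs. A walk waits at its site until it meets a mark, and then jumps by that mark's sign. Walks start from all marks in discrete time, and from all of $\mathbb Z\times\mathbb R$ in continuous time.

Represent each walk by the polygon through its starting point and the marks it uses. The polygon stays within distance $1$ of the walk. Let $Y$ be the closure of the set of polygons, and let $Y^{(\delta)}$ be its image under $(x,t)\mapsto(\delta x,\delta^2t)$.

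**Corollary.** *In both models, $Y^{(\delta)}$ converges in distribution to $\mathcal W$ as $\delta\downarrow0$.*

*Proof.* Polygons that meet coincide from then on, so $Y$ is noncrossing. Almost surely only finitely many slopes occur in each bounded region, so $Y$ is compact by (AA). We check the hypotheses of part (a).

*(I1).* Take independent rescaled walks whose starting points tend to distinct points $y_1,\dots,y_k$. By the theorems of Donsker and Skorokhod, we may assume that they converge almost surely, locally uniformly, to independent Brownian motions. Build both coalescing systems in order: the $j$th path runs until it first meets a previously built path, and then follows it.

The $j$th Brownian motion is independent of the previously built paths, each of which is Brownian. So it almost surely crosses each of them immediately after first meeting it. The walks cannot change order without meeting. By induction on $j$, the meeting times converge, and hence so do the coalescing paths.

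*(B2).* Work in unscaled units, and write $N$ for the set $N_n$ formed from $Y$. Fix $[a,b]$ and $s<t$ with $m=\lfloor(t-s)/2\rfloor\ge2$. Put $s'=\lfloor s\rfloor+1$ in discrete time and $s'=s$ in continuous time. Let $Z_1,\dots,Z_k$ be the walks started at time $s'$ from the admissible sites $x_1<\dots<x_k$ in $[a-2,b+2]$.

The marks are locally finite. So, almost surely, each path of $Y$ through $[a,b]\times\{s\}$ follows the polygon of some $Z_i$ from that walk's first mark onwards. Except with probability at most $ke^{-m}$, every $Z_i$ meets a mark during $(s'+m,t]$. In that case $|N([a,b])|\ge3$ forces
$$Z_i<Z_{i+1}<Z_k\quad\text{at time }s'+m,\text{ for some }i.$$

For such a triple, let $g,g'$ be the two gaps, and let $\tau$ be the time elapsed until one of them vanishes. Until then the three walks are independent, so $gg'$ has drift $-1$ per unit time. Since $gg'\ge0$, optional stopping gives
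$$m\,\mathbb P(\tau>m)\le\mathbb E[\tau\wedge m]\le(x_{i+1}-x_i)(x_k-x_{i+1}).$$
Summing over $i$,
$$\mathbb P\big(|N([a,b])|\ge3\big)\le(b-a+5)e^{-m}+\frac{(b-a+4)^2}{m}.$$
Now replace $b-a$ by $h/\delta$ and $s,t$ by $s/\delta^2,t/\delta^2$. As $\delta\downarrow0$, the bound tends to $2h^2/(t-s)$, which is $o(h)$. ∎
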